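\documentclass[reprint,prx,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\kr}{\mathbf{k}_\mathrm{c}\!\cdot\!\mathbf{r}}
\newcommand{\dc}{\Delta_\mathrm{c}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{All-band spectrum of a coupled BEC-cavity system: how geometry decides stability and mode coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear stability problem of a Bose-Einstein condensate in a lossy cavity driven by an imbalanced transverse pump, keeping every Bloch band and the full cavity dynamics. For the ideal gas, a stable superfluid phase exists if and only if pump and cavity are perpendicular. At any other angle the superfluid is unstable for every detuning, lattice depth and repulsive contact interaction. One of the two precursor modes of the superradiant phases is then amplified and the other damped, so the exceptional points (EPs) of the adiabatic four-state model are avoided. We obtain the remaining splitting in closed form in the dispersive regime. At $90^\circ$ we determine the exact stability region and construct a true EP of the full dynamics. We also prove that the static susceptibilities, which set the superradiant thresholds, are monotonic in the angle and obey a $1/\sin^2\theta$ law within explicit bounds.
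\end{abstract}

\maketitle

\section{Introduction}

Quantum gases in optical cavities are many-body systems whose interactions are carried by a lossy light field~\cite{Mivehvar}. When a Bose-Einstein condensate (BEC) is pumped from the side, a density mode softens~\cite{Mottl} and the superfluid (SF) orders into a superradiant crystal~\cite{Baumann}. With unequal counterpropagating pump beams, two crystals, SR1 and SR2, compete. Each couples to one quadrature of the cavity field~\cite{Li}, and photon loss can set the atoms into directed motion~\cite{Dreon}.

Baur \textit{et al.}~\cite{Baur} described the precursor modes of both crystals with a band structure model. It keeps four excited Bloch states, omits collisions and the dispersive shift, and eliminates the cavity adiabatically. In that model the two modes have real frequencies in most of the SF phase, and they coalesce in a window bounded by exceptional points (EPs). The associated synchronization was observed at a pump-cavity angle $\theta=60^\circ$~\cite{Natale}. The dependence on $\theta$ was examined numerically for a balanced pump.

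Such approximations are known to be delicate. For a Dicke model with two degenerate spins, cavity dynamics destabilizes the normal phase~\cite{Chiacchio19,Buca}. Numerical work on that model shows that it also removes the EPs, and that a frequency mismatch restores a stable region~\cite{Chiacchio23}. For a balanced pump, the static threshold has been written as a sum over all bands~\cite{Zupancic}, and instabilities have been mapped with many momentum states and a dynamical cavity~\cite{Harmon,Mayr}. These works do not decide the imbalanced lattice problem. There, infinitely many pairs of modes couple to both quadratures, and the pairs are either exactly degenerate or split by gaps that vanish factorially with the band index.

Here we decide it at arbitrary coupling, with no approximation beyond mean-field theory. We obtain four results.
\begin{enumerate}
\item For $\theta\neq90^\circ$, any imbalance makes the SF unstable, and the two precursor modes stay on opposite sides of the real axis. This also holds with repulsive collisions.
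\item For the ideal gas at $\theta=90^\circ$, all bands can be stable at once. We give a necessary and sufficient condition.
\item At $90^\circ$, true finite-frequency EPs exist for every cavity linewidth. Cavity dynamics thus does not remove all EPs.
\item The static susceptibilities are monotonic in $\theta$ and lie between two explicit multiples of $1/\sin^2\theta$.
\end{enumerate}

Section~\ref{sec:system} reduces the spectrum to one scalar equation and derives a stability criterion. Section~\ref{sec:geometry} examines how the angle shapes the modes and the thresholds. Section~\ref{sec:instability} treats stability and coalescence. Two technical proofs are given in the appendices.

\section{Spectrum of a coupled BEC-cavity system}
\label{sec:system}

We first state the model, then sum the response of all bands, and finally characterize stability through the poles of the resulting function.

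\subsection{BEC-cavity system}

We set $\hbar$, the optical wave number and the recoil energy $E_\mathrm{rec}$ to one. The pump points along $x$, and $\kr=x\cos\theta+y\sin\theta$. By symmetry we may take $0<\theta\le90^\circ$. The mean-field equations for the Hamiltonian of Ref.~\cite{Baur}, extended by a contact interaction $g\ge0$, are
\begin{align}
i\partial_t\psi={}&\big[-\nabla^2+V\cos^2x+U_0|\alpha|^2\cos^2(\kr)\nonumber\\
&+g|\psi|^2+\delta_+XO_1+\delta_-YO_2\big]\psi,\\
i\partial_t\alpha={}&\big[-\dc-i\kappa+NU_0\langle\cos^2(\kr)\rangle\big]\alpha\nonumber\\
&+\tfrac N2\big(\delta_+\langle O_1\rangle+i\delta_-\langle O_2\rangle\big).
\end{align}
Here $\alpha=X+iY$ is the cavity field, $\dc$ the pump-cavity detuning, $\kappa>0$ the field decay rate, and $N$ the atom number. The pump lattice depth $V\neq0$ and the light shift per photon $U_0$ have the same sign. The interference potentials are $O_j=o_j(x)\cos(\kr)$ with $o_1=\cos x$ and $o_2=\sin x$. Their strengths are $\delta_\pm=\sqrt{VU_0}(\gamma\pm1/\gamma)$, where $\gamma=1$ is a balanced pump. The density $|\psi|^2$ has spatial mean one, and $\langle\cdot\rangle$ is the average weighted with it.

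The SF state has $\alpha=0$ and $\psi=e^{-i\mu t}\psi_0(x)$, where $\psi_0$ is the positive, even, $\pi$-periodic ground state of the pump lattice. We call the SF \textit{stable} if no linear eigenmode $\propto e^{-i\omega t}$ has $\im\omega>0$. The detuning enters through
\begin{equation}
\Delta=-\dc+NU_0/2 .
\end{equation}

\subsection{Response of all bands}

Writing $\psi=e^{-i\mu t}(\psi_0+u+iv)$ with real $u,v$ and linearizing gives
\begin{align}
\partial_tu&=L_-v,\nonumber\\
\partial_tv&=-L_+u-(\delta_+XO_1+\delta_-YO_2)\psi_0,\nonumber\\
(\partial_t+\kappa)X&=\Delta Y+N\delta_-(O_2\psi_0,u),\nonumber\\
(\partial_t+\kappa)Y&=-\Delta X-N\delta_+(O_1\psi_0,u).
\label{eq:lin}
\end{align}
The scalar product is the spatial mean, $L_-=-\nabla^2+V\cos^2x+g\psi_0^2-\mu$, and $L_+=L_-+2g\psi_0^2$. Both operators are nonnegative, so modes with $X=Y=0$ have real frequencies.

The cavity couples only to functions $u(x)e^{\pm i\kr}$ with $u(x+\pi)=-u(x)$. The two signs give orthogonal, complex conjugate sectors. In the first one, with $c=\cos\theta$,
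\begin{equation}
L_-=-\partial_x^2-2ic\,\partial_x+1+V\cos^2x+g\psi_0^2-\mu ,
\label{eq:L}
\end{equation}
and $L_+\ge L_-\ge\sin^2\theta$. An integration by parts yields
\begin{equation}
(h\psi_0,L_-h\psi_0)=\big\langle|h'|^2+|h|^2+2c\im(h^*h')\big\rangle .
\label{eq:form}
\end{equation}

Let $e_n$ be orthonormal eigenvectors of $L_-^{1/2}L_+L_-^{1/2}$, with eigenvalues $\omega_0^2\le\omega_1^2\le\dots$. The $\omega_n>0$ are the bare band frequencies, and $u_n=L_-^{1/2}e_n$ are the Bogoliubov modes. Since $L_+\ge L_-$, the $\omega_n$ grow at least as $n^2$.

The first two lines of Eq.~\eqref{eq:lin} are solved by
\begin{equation*}
u=-(L_+-\omega^2L_-^{-1})^{-1}(\delta_+XO_1+\delta_-YO_2)\psi_0 .
\end{equation*}
Under $\mathbf r\to-\mathbf r$, $O_1$ is even and $O_2$ is odd, so there is no cross response. The last two lines become
\begin{equation}
\begin{pmatrix}\Delta-\chi_1&\kappa-i\omega\\-(\kappa-i\omega)&\Delta-\chi_2\end{pmatrix}
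\begin{pmatrix}X\\Y\end{pmatrix}=0 ,
\label{eq:matrix}
\end{equation}
with the susceptibilities
\begin{align}
\chi_j(\omega)&=\sum_n\frac{w_{jn}}{\omega_n^2-\omega^2},\quad
w_{jn}=\Lambda_j|(u_n,o_j\psi_0)|^2,\nonumber\\
\Lambda_{1,2}&=\tfrac12NU_0V(\gamma\pm1/\gamma)^2 .
\label{eq:chi}
\end{align}
Completeness and Eq.~\eqref{eq:form} give the sum rule
\begin{equation}
\sum_nw_{jn}=\Lambda_j(o_j\psi_0,L_-o_j\psi_0)=\Lambda_j .
\label{eq:sum}
\end{equation}
Away from the bare frequencies, the eigenfrequencies are therefore exactly the zeros of
\begin{equation}
D(\omega)=[\Delta-\chi_1(\omega)][\Delta-\chi_2(\omega)]+(\kappa-i\omega)^2 .
\label{eq:D}
\end{equation}
This is the two-quadrature form of the usual dressed cavity propagator~\cite{Piazza}. For $\omega\ne-i\kappa$ the matrix in Eq.~\eqref{eq:matrix} is nonzero, so each zero of $D$ has a single eigenvector. A multiple zero is then an EP.

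The dynamical model of Ref.~\cite{Baur} follows by setting $g=0$, keeping $n=0,1$, replacing $\Delta$ by $-\dc$, and replacing $\kappa-i\omega$ by $\kappa$. The last step makes $D$ real on the real axis and produces the $\mathcal{PT}$-symmetric spectrum of that model. The exact function instead obeys
\begin{equation}
\im D(\omega)=-2\kappa\omega\qquad(\omega\text{ real, not a pole}).
\label{eq:im}
\end{equation}
Its only possible real zero is $\omega=0$. That zero is simple because $D'(0)=-2i\kappa$, so two cavity-coupled modes never reach $\omega=0$ together.

\subsection{Stability criterion}
\label{sec:criterion}

Equation~\eqref{eq:im} lets us use the positive-real functions of network theory~\cite{Brune}. Let $Z(\omega)=iD(\omega)/\omega$, which has $\re Z=2\kappa$ on the real axis.

Suppose the SF is stable. Then $1/Z$ is holomorphic on the closed upper half plane and has nonnegative real part on the real axis. Because $\omega_n$ grows quadratically, there are arbitrarily large radii $R$ at distance at least one from every $\omega_n$. On $|\omega|=R$, Eq.~\eqref{eq:sum} gives $|\chi_j|\le\Lambda_j/R$, so $1/Z=O(1/R)$. The minimum principle for harmonic functions now implies $\re Z>0$ throughout the open upper half plane.

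Near a real pole $\bar\omega$ of order $p$, the phase of $Z$ changes by $p\pi$ along a small upper semicircle. Positivity thus requires $p=1$ and $Z\simeq iC/(\omega-\bar\omega)$ with $C>0$. In terms of $D$, \textit{stability requires that all poles are simple and}
\begin{equation}
D(0)\ge0,\quad r_n:=\lim_{\omega\to\omega_n}(\omega^2-\omega_n^2)D(\omega)\ge0 .
\label{eq:crit}
\end{equation}

These conditions are sufficient whenever there is an absolutely convergent expansion
\begin{equation}
(\Delta-\chi_1)(\Delta-\chi_2)=\Delta^2-\sum_n\frac{r_n}{\omega_n^2-\omega^2}
\label{eq:pf}
\end{equation}
over the distinct bare frequencies. Indeed, Eq.~\eqref{eq:pf} gives
\begin{align}
Z={}&2\kappa-i\omega+\frac{iD(0)}{\omega}\nonumber\\
&+\sum_n\frac{r_n}{2\omega_n^2}\Big(\frac{i}{\omega-\omega_n}+\frac{i}{\omega+\omega_n}\Big),
\end{align}
and Eq.~\eqref{eq:crit} then implies $\re Z>2\kappa$ for $\im\omega>0$.

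For a balanced pump $\chi_2=0$, and Eq.~\eqref{eq:pf} holds with residues of the sign of $\Delta$. At any angle the SF is then stable exactly when $\Delta\ge0$ and $\Delta\chi_1(0)\le\Delta^2+\kappa^2$. This recovers the known threshold~\cite{Zupancic}.

\section{Role of the geometry}
\label{sec:geometry}

\subsection{Nature of the bare modes}

At an oblique angle, each $u_n$ combines with its complex conjugate into two standing waves of opposite parity and exactly equal frequency. For $n=0$ these are the $s$ and $p$ states of Ref.~\cite{Baur}. Appendix~\ref{ap:cone} proves that, for every $V$ and $g\ge0$,
\begin{equation}
\omega_0<\omega_1,\qquad(u_0,o_j\psi_0)\neq0\quad(j=1,2).
\label{eq:bright}
\end{equation}
The lowest doublet therefore always couples to both interference potentials.

At $90^\circ$, the operators $L_\pm$ commute with $x\to-x$. Even modes enter only $\chi_1$ and odd modes only $\chi_2$, so we label the two families separately. For $g=0$ their frequencies are
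\begin{equation}
\omega_{1n}=1+a_{2n+1}-a_0,\quad\omega_{2n}=1+b_{2n+1}-a_0,
\label{eq:mathieu}
\end{equation}
where $a_m,b_m$ are the Mathieu characteristic values at $q=V/4$~\cite{AS}. The pump lattice splits every pair, and $\chi_1$ and $\chi_2$ have no pole in common (Appendix~\ref{ap:high}).

\subsection{Angular dependence of the thresholds}

The static phase boundary is $D(0)=0$. It is fixed by the two numbers $\chi_j(0)=\Lambda_j(o_j\psi_0,L_+^{-1}o_j\psi_0)$. For $\kappa\to0$ it reduces to $\Delta=\chi_1(0)$ for SR1 and $\Delta=\chi_2(0)$ for SR2.

By Eq.~\eqref{eq:L}, $L_+=\mathcal A+c\,\mathcal B$ is linear in $c$, with $\mathcal A\ge1$ and $\mathcal B=-2i\partial_x$. Since $L_+\ge0$ for all $|c|\le1$, the spectrum of $T=\mathcal A^{-1/2}\mathcal B\mathcal A^{-1/2}$ lies in $[-1,1]$. Let $\nu_j$ be the spectral measure of $T$ in the real vector $\mathcal A^{-1/2}o_j\psi_0$. Complex conjugation reverses the sign of $T$, so $\nu_j$ is even. Hence
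\begin{equation}
\frac{\chi_j(0)}{\Lambda_j}=\int\frac{d\nu_j(t)}{1+ct}=\int\frac{d\nu_j(t)}{1-t^2\cos^2\theta},
\label{eq:stieltjes}
\end{equation}
with $\nu_j$ independent of $\theta$. The measure is not concentrated at $t=0$, because no nonzero antiperiodic function is constant.

It follows that \textit{$\chi_j(0)$ decreases strictly as $\theta$ increases to $90^\circ$, while $\chi_j(0)\sin^2\theta$ does not decrease.} This holds for every $V$ and $g\ge0$. For a balanced pump, tilting the cavity away from $90^\circ$ thus always enlarges the region above the superradiant threshold.

For $g=0$ the bounds become explicit. Let $m_j=\langle o_j^2\rangle$, so that $m_1=d\mu/dV$ and $m_2=1-m_1$. At $90^\circ$ we have $\chi_j(0)/\Lambda_j\le m_j/\omega_{j0}$, and the monotonicity extends this bound to all angles. For a lower bound of the single-mode type~\cite{Feynman} we use the Cauchy-Schwarz inequality,
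\begin{equation*}
\frac{\chi_j(0)}{\Lambda_j}\ge\frac{|\langle o_jh\rangle|^2}{(h\psi_0,L_-h\psi_0)},\qquad h=o_j+ic\,o_j' .
\end{equation*}
The numerator is $m_j^2$. By Eq.~\eqref{eq:form}, the denominator is $1+c^2-2c^2$. We obtain
\begin{equation}
\frac{m_j^2}{\sin^2\theta}\le\frac{\chi_j(0)}{\Lambda_j}\le\frac{m_j}{\omega_{j0}\sin^2\theta}.
\label{eq:bounds}
\end{equation}

The two bounds agree for $V\to0$. They also agree for $V\to\infty$, where $m_1\simeq1/(2\sqrt V)$, $\omega_{10}\simeq2\sqrt V$ and $m_2,\omega_{20}\to1$. In particular,
\begin{equation}
\lim_{V\to\infty}\chi_1(0)=\frac{NU_0(\gamma+1/\gamma)^2}{8\sin^2\theta},
\end{equation}
so the angle remains relevant in an arbitrarily deep lattice.

At the intermediate depth $V=4$, tabulated Mathieu data~\cite{AS} give $m_1=0.291$ and $\omega_{10}=3.314$. For the parameters of Ref.~\cite{Baur} ($\theta=60^\circ$, $\gamma=1.3$, $NU_0/2\pi=4.7$~MHz), Eq.~\eqref{eq:bounds} confines $\chi_1(0)/2\pi$ to between $4.54$ and $4.72$~MHz. This is consistent with the SR1 edge found there near $4.5$~MHz, once the detuning is counted from the dispersively shifted resonance.

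\section{Dissipation induced instability}
\label{sec:instability}

We now take $\gamma\ne1$ and combine the criterion of Sec.~\ref{sec:criterion} with the structure of the bare modes.

\subsection{Oblique pump}

By Eq.~\eqref{eq:bright}, $w_{10}w_{20}>0$, so $D$ has a double pole at $\omega_0$. This violates the necessary condition for stability. \textit{For $\theta\neq90^\circ$ and $\gamma\neq1$, the SF is unstable for all $\Delta$, $V\ne0$, $\kappa>0$ and $g\ge0$.}

To locate the unstable mode, let $\epsilon=\omega_0^2-\omega^2$, and let $\Delta_j(\omega)$ be $\Delta-\chi_j$ with the $n=0$ term omitted. The function
\begin{equation}
F=\epsilon^2D=(\Delta_1\epsilon-w_{10})(\Delta_2\epsilon-w_{20})+(\kappa-i\omega)^2\epsilon^2
\label{eq:F}
\end{equation}
is holomorphic in the strip $|\re\omega|<\omega_1$ and continuous in the parameters.

Consider first weak coupling, $\Lambda_j\to0$ at fixed $\gamma$ and $\Delta$, as at the start of a pump ramp. With $K=\kappa-i\omega_0$ we have $\Delta^2+K^2\ne0$. By Rouch\'e's theorem, exactly two zeros $\omega_\pm$ tend to $\omega_0$. These are the precursor modes. To leading order they satisfy
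\begin{align}
\frac{2w_{10}w_{20}}{\epsilon}={}&\Delta(w_{10}+w_{20})\nonumber\\
&\pm\sqrt{\Delta^2(w_{10}-w_{20})^2-4w_{10}w_{20}K^2}.
\end{align}
The first term is real and the square root is not. One zero therefore starts above the real axis and the other below it. This weak-coupling step is the mechanism identified for two spins in Ref.~\cite{Chiacchio19}.

The separation persists at strong coupling. On the real segment of the strip, $F(\pm\omega_0)=w_{10}w_{20}>0$ and $F(0)=\omega_0^4D(0)$. Everywhere else on it, $\im F\ne0$ by Eq.~\eqref{eq:im}. A zero can thus cross the real axis only at $\omega=0$, on the static phase boundary.

We may now vary all parameters along any path with $\theta\ne90^\circ$ and $\gamma\ne1$. \textit{As long as the path avoids the static phase boundary and the modes stay below the next band, $|\re\omega_\pm|<\omega_1$, we have}
\begin{equation}
\im\omega_+>0>\im\omega_- .
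\label{eq:sep}
\end{equation}
\textit{The two precursor modes therefore have no EP with each other.} Equation~\eqref{eq:sep} still allows a mode to become overdamped by meeting its mirror image $-\omega^*$, or to meet a mode of different origin.

\subsection{Avoided coalescence}

To see what replaces the EPs of Ref.~\cite{Baur}, we take the dispersive limit $\Delta\to\infty$ at fixed $NU_0/\Delta$ and fixed $\kappa$. The ratios $\chi_j/\Delta$ are then independent of $\Delta$. Let $\Omega_j(V)$ solve $\chi_j(\Omega_j)=\Delta$. Suppose these two curves cross at $V_*$, at a frequency $\omega_*>0$ that is not a bare frequency. We define
\begin{equation}
G=\frac{\kappa}{\sqrt{\chi_1'(\omega_*)\chi_2'(\omega_*)}},\quad
\zeta=\frac{\Omega_1-\Omega_2}{2G},\quad\rho=\frac{\omega_*}{\kappa}.
\end{equation}
Both derivatives are positive by Eq.~\eqref{eq:chi}, and $G=O(1/\Delta)$.

For $\omega-\omega_*$ and $V-V_*$ of order $1/\Delta$, we have $\Delta-\chi_j=-\chi_j'(\omega_*)(\omega-\Omega_j)[1+O(1/\Delta)]$. Inserting this into Eq.~\eqref{eq:D} gives
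\begin{equation}
\omega_\pm=\frac{\Omega_1+\Omega_2}{2}\pm G\sqrt{\zeta^2-(1-i\rho)^2}+O(\Delta^{-2}).
\label{eq:cross}
\end{equation}
The error is uniform for bounded $\zeta$, since the radicand never vanishes. Adiabatic elimination corresponds to $\rho=0$ and puts EPs at $\zeta=\pm1$. For $\rho>0$, the half splitting $d=(\omega_+-\omega_-)/2$ obeys, to leading order,
\begin{align}
\re d\,\im d&=G^2\rho,\label{eq:hyp}\\
|d|^4&=G^4\big[(\zeta^2-1+\rho^2)^2+4\rho^2\big].
\end{align}
By Eq.~\eqref{eq:hyp}, the oscillation frequencies never lock exactly, and the faster mode is the amplified one. For $\rho<1$, each EP is replaced by a minimum of the splitting,
\begin{equation}
\min|\omega_+-\omega_-|=2G\sqrt{2\omega_*/\kappa}.
\label{eq:min}
\end{equation}
For $\rho\ge1$ the two minima merge into one.

The square root reflects the generic sensitivity of an EP~\cite{Heiss}, and it matters even for a broad cavity. Take $\kappa/2\pi=147$~kHz~\cite{Natale} and, for illustration, $\omega_*/2\pi=2$~kHz. The minimum is then about $16\%$ of the splitting at the centre of the window. At that centre the real parts differ by only $1.4\%$ of the splitting, so approximate synchronization, as observed in Ref.~\cite{Natale}, survives.

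Away from the crossing the instability can be very slow. For $w_{10}\to0$ with $w_{20}$ and $\Delta_1(\omega_0)\ne0$ fixed, Eq.~\eqref{eq:F} has a zero $\epsilon\simeq w_{10}/\Delta_1$. One iteration gives
\begin{equation}
\im\omega\simeq\frac{\kappa\,w_{10}^2}{\Delta_1^3\,w_{20}}.
\label{eq:slow}
\end{equation}
For an ideal gas with $V>0$, the lowest mode at $90^\circ$ is odd. Hence $w_{10}=O(\cos^2\theta)$, and this rate vanishes as $O(\cos^4\theta)$. Exchanging the indices gives a rate $O((\gamma-1)^4)$ for a nearly balanced pump.

A uniform atomic damping rate $\Gamma<\kappa$ can be included by replacing $\partial_t$ with $\partial_t+\Gamma$ in the first two lines of Eq.~\eqref{eq:lin}. The zeros are then those of the undamped problem with linewidth $\kappa-\Gamma$, shifted by $-i\Gamma$. Such damping can outweigh the gain, but it cannot restore the EPs.

\subsection{Perpendicular pump}

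We turn to $\theta=90^\circ$ and $g=0$. All poles of $D$ are now simple, with
\begin{equation}
r_{1n}=w_{1n}[\Delta-\chi_2(\omega_{1n})],\quad
r_{2n}=w_{2n}[\Delta-\chi_1(\omega_{2n})].
\end{equation}
None of the weights vanishes (Appendix~\ref{ap:high}). Stability therefore requires $\Delta\ge\Delta_*$, where
\begin{equation}
\Delta_*=\sup_{n\ge0}\max\{\chi_1(\omega_{2n}),\chi_2(\omega_{1n})\}.
\label{eq:star}
\end{equation}

No truncated model can tell whether $\Delta_*$ is finite, because each term evaluates a susceptibility factorially close to one of its poles. Appendix~\ref{ap:high} shows that the squared overlaps decay at least as fast as the gaps, so that
\begin{equation}
\sup_n\sum_{n'}\frac{w_{1n'}}{|\omega_{1n'}^2-\omega_{2n}^2|}<\infty,
\label{eq:uniform}
\end{equation}
and likewise with $1\leftrightarrow2$. Thus $\Delta_*$ is finite. Together with Eq.~\eqref{eq:sum}, this bound also makes the term-by-term partial fraction expansion of $\chi_1\chi_2$ absolutely convergent, which establishes Eq.~\eqref{eq:pf}.

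Both directions of the criterion now apply. \textit{At $90^\circ$, the imbalanced ideal SF is stable if and only if}
\begin{equation}
\Delta\ge\Delta_*\ \text{ and }\ [\Delta-\chi_1(0)][\Delta-\chi_2(0)]+\kappa^2\ge0 .
\label{eq:stable}
\end{equation}
Both conditions hold for all sufficiently large $\Delta$. Combined with the oblique case, this shows that \textit{an imbalanced pump admits a stable ideal SF if and only if $\theta=90^\circ$.}

The boundary $\Delta_*$ does not depend on $\kappa$. In a shallow repulsive lattice, Appendix~\ref{ap:high} gives
\begin{equation}
\Delta_*=\tfrac14NU_0(\gamma+1/\gamma)^2\,[1+O(V)].
\label{eq:shallow}
\end{equation}
The stability boundary then approaches $\dc=-NU_0(\gamma^2+\gamma^{-2})/4$. For the values of $\gamma$ and $NU_0$ used above, this is $\dc/2\pi=-2.7$~MHz.

\subsection{A true exceptional point}

Equation~\eqref{eq:cross} holds at $90^\circ$ too, so an ordinary mode crossing yields no EP there either. The split bare frequencies, however, allow a different kind of coalescence close to a pole.

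Fix any $V>0$ and $\kappa>0$, with $g=0$ and $\theta=90^\circ$. The frequency $\bar\omega=\omega_{20}$ lies below all poles of $\chi_1$, since $b_1<a_1$. Let $h_0>0$ and $h_1>0$ be the value of $\chi_1/\Lambda_1$ and its derivative with respect to $\omega^2$, both at $\bar\omega$. For small $\eta>0$ and real $s_1,s_2>0$, we set
\begin{align}
\Lambda_1&=1/\eta,& w_{20}&=\eta s_2/h_1,\nonumber\\
\Delta&=h_0/\eta+\eta s_1/h_0,&\omega^2&=\bar\omega^2+\eta^2\xi/(h_0h_1).
\end{align}
Since $\Lambda_2<\Lambda_1$ here, these values are realized by a choice of $NU_0$, $\gamma$ and $\dc$. For bounded $\xi$,
\begin{align*}
\Delta-\chi_1&=(\eta/h_0)\,[s_1-\xi+O(\eta^2)],\\
\Delta-\chi_2&=(h_0/\eta)\,[1+s_2/\xi+O(\eta^2)].
\end{align*}
With $\bar K=\kappa-i\bar\omega$, we obtain the analytic function
\begin{equation}
\xi D=(s_1-\xi)(\xi+s_2)+\bar K^2\xi+O(\eta^2).
\label{eq:ep}
\end{equation}
At $\eta=0$, $s_1=\bar\omega^2$ and $s_2=\kappa^2$, it equals $-(\xi+i\kappa\bar\omega)^2$ and has a double zero.

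For nearby parameters, Eq.~\eqref{eq:ep} has a unique critical point close to $\xi=-i\kappa\bar\omega$. At $\eta=0$ its critical value is $(s_1-s_2+\bar K^2)^2/4+s_1s_2$. At the double zero, the derivatives of this value with respect to $s_1$ and $s_2$ are $\kappa\bar K$ and $i\bar\omega\bar K$. They are linearly independent over the reals. The implicit function theorem thus provides real $s_1(\eta),s_2(\eta)$ for which the critical value vanishes exactly.

Hence \textit{for every $V>0$ and $\kappa>0$, the full model at $90^\circ$ has a family of exact second-order EPs at large $NU_0$.} Up to relative corrections $O(\eta^2)$, they are located at
\begin{equation}
\Delta[\Delta-\chi_1(\bar\omega)]=\bar\omega^2,\qquad
w_{20}\,\chi_1'(\bar\omega)=2\bar\omega\kappa^2 .
\end{equation}
The first condition tunes the softened SR1 mode close to the bare SR2 mode. The second matches the imbalance to the linewidth. The coalesced mode has $\omega\simeq\bar\omega-i\kappa\bar\omega/[\Delta\chi_1'(\bar\omega)]$ and is damped. Since $\Delta>\chi_{1,2}(0)$, these EPs lie below both superradiant thresholds.

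\section{Conclusion}

We reduced the excitation spectrum of the imbalanced BEC-cavity system to one equation that contains all bands and the full cavity response. For the ideal gas it yields a complete classification of the linear stability of the SF phase. A balanced pump obeys the usual threshold condition. An imbalanced oblique pump is always unstable. An imbalanced perpendicular pump is stable exactly in the region~\eqref{eq:stable}.

The angle therefore does more than change the band composition of the modes. It decides whether the two cavity quadratures couple to the same bare frequencies. When they do, the precursor modes cannot coalesce, and the EPs of Ref.~\cite{Baur} give way to the splitting~\eqref{eq:min}. When they do not, stability and true EPs become possible. The avoided coalescence should be easiest to resolve in cavities whose linewidth approaches the recoil frequency.

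Our results concern the linearized mean-field dynamics of an untrapped SF. They do not describe the ordered phases or the saturation of the instability. A trap or atomic damping can mask slow rates such as Eq.~\eqref{eq:slow}. Whether a stable region survives at $90^\circ$ for $g>0$ remains open.

\appendix

\section{Lowest band at an oblique angle}
\label{ap:cone}

We prove Eq.~\eqref{eq:bright} for $0<c<1$ with the Krein-Rutman theorem~\cite{KR}. It concerns a compact operator on a real Banach space that maps every nonzero element of a closed cone into the interior of that cone. The spectral radius of such an operator is a simple eigenvalue, with an eigenvector in the interior.

The operators $L_\pm$ commute with $u(x)\mapsto u(-x)^*$. It suffices to study the real space of functions fixed by this map, and these are determined by their values on $[0,\pi/2]$. Put $\phi=e^{icx}u$ and $\beta=(1-c)\pi/2\in(0,\pi/2)$. Each $L_\pm$ acts on $\phi$ as $-\partial_x^2+U(x)$ with real $U$. Symmetry and antiperiodicity become
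\begin{align}
\im\phi(0)&=0,&\im[e^{i\beta}\phi(\tfrac\pi2)]&=0,\label{eq:bc1}\\
\re\phi'(0)&=0,&\re[e^{i\beta}\phi'(\tfrac\pi2)]&=0.\label{eq:bc2}
\end{align}
The form $Q(\phi)=\int_0^{\pi/2}(|\phi'|^2+U|\phi|^2)\,dx$ is positive definite on functions obeying Eq.~\eqref{eq:bc1}. In the space of $C^1$ functions obeying Eq.~\eqref{eq:bc1}, consider the cone
\begin{equation}
\mathcal C=\{\phi_1+e^{-i\beta}\phi_2:\ \phi_1,\phi_2\ge0\}.
\end{equation}

Let $S\in\mathcal C$ be nonzero. The Dirichlet operator $-\partial_x^2+U$ is positive, so its Green function is positive. The Dirichlet solution $\phi_D$ of $(-\partial_x^2+U)\phi_D=S$ therefore lies in $\mathcal C$. Let $y_0$ and $y_1$ solve the homogeneous equation with boundary values $(1,0)$ and $(0,1)$. They are positive inside the interval, and their Wronskian gives $t:=y_1'(0)=-y_0'(\pi/2)>0$. Then
\begin{equation}
L_\pm^{-1}S=\phi_D+C_0y_0+e^{-i\beta}C_1y_1 ,
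\end{equation}
where Eq.~\eqref{eq:bc2} and Green's identity fix the real constants:
\begin{equation*}
\begin{pmatrix}-y_0'(0)&-t\cos\beta\\-t\cos\beta&y_1'(\frac\pi2)\end{pmatrix}
\begin{pmatrix}C_0\\C_1\end{pmatrix}
=\begin{pmatrix}\int y_0\re S\\ \int y_1\re(e^{i\beta}S)\end{pmatrix}.
\end{equation*}
Both entries on the right are positive. The matrix represents $Q$ on the span of $y_0$ and $e^{-i\beta}y_1$, so it is positive definite. Its off-diagonal entries are negative, so its inverse has positive entries. Hence $C_0,C_1>0$. Since $y_0$ and $y_1$ vanish only at one endpoint each, and with nonzero slope, $L_\pm^{-1}S$ lies in the interior of $\mathcal C$.

The theorem thus applies to the compact operator $L_+^{-1}L_-^{-1}$, whose eigenvalues are $\omega_n^{-2}$. The level $\omega_0$ is simple, and its mode satisfies $-\beta<\arg\phi<0$ on $(0,\pi/2)$. There $-\pi/2<\arg u_0<0$, so
\begin{align*}
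(o_1\psi_0,u_0)&=\frac2\pi\int_0^{\pi/2}\psi_0\cos x\,\re u_0\,dx\ne0,\\
(o_2\psi_0,u_0)&=\frac{2i}\pi\int_0^{\pi/2}\psi_0\sin x\,\im u_0\,dx\ne0 .
\end{align*}

\section{High bands at $90^\circ$}
\label{ap:high}

Let $g=0$, $q=V/4\ne0$ and $m=2n+1$. The index $k$ is odd, and products run over $k=1,3,\dots,m-2$ unless stated otherwise. From $\prod k(k+1)=(m-1)!$ and $\prod(m^2-k^2)=4^n(m-1)!$ we get
\begin{equation}
P_m:=\frac{(|q|/4)^n}{(m-1)!}=\prod\frac{|q|}{m^2-k^2}=\prod\frac{4|q|k(k+1)}{(m^2-k^2)^2}.
\label{eq:P}
\end{equation}
The first product will control the gaps and the second the overlaps. Their equality is what keeps $\Delta_*$ finite.

For $a\in\{a_m,b_m\}$, the min-max principle gives $|a-m^2|\le2|q|$. Replacing $m^2$ by $a$ in either product changes it by a factor $1+O(\varepsilon_m)$, where $\varepsilon_m=|q|(1+\ln m)/m$. The estimates below hold for large $m$ at fixed $q$, and uniformly in $m$ for small $q$.

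We use one elementary fact twice. Suppose $x_k=t_k(\sigma_kx_{k-2}+x_{k+2})$ for $1\le k\le\ell$, with $|\sigma_k|\le1$, $|t_k|\le1/2$ and $|x_{-1}|=|x_1|$. Induction gives $|x_{k-2}|\le|x_k|$, so $|x_k|$ lies between the two values $|t_kx_{k+2}|/(1\pm|t_k|)$. Therefore
\begin{equation}
|x_1|=|x_{\ell+2}|\;e^{O(\sum_{k\le\ell}|t_k|)}\prod_{k\le\ell}|t_k| .
\label{eq:rec}
\end{equation}

\subsection{Gaps}

Write the normalized even and odd Mathieu functions as $\sqrt2\sum_{k>0}A_k\cos kx$ and $\sqrt2\sum_{k>0}B_k\sin kx$. They satisfy $(a-k^2)A_k=q(A_{k-2}+A_{k+2})$ with $A_{-1}=A_1$, and the same recursion for $B_k$ with $B_{-1}=-B_1$. In particular $A_1B_1\neq0$. Cross-multiplying the recursions and summing gives
\begin{equation}
(a_m-b_{m'})\sum_{k>0}A_kB_k=2qA_1B_1 .
\label{eq:wr}
\end{equation}
This recovers the classical fact that $a_m\ne b_{m'}$.

Now let $m'=m$. From $\sum(a-k^2)^2A_k^2\le4q^2$ we get $A_m^2=1-O(q^2/m^2)$, and likewise for $B_m$. Equation~\eqref{eq:rec} with $t_k=q/(a-k^2)$ and $\ell=m-2$ gives $|A_1|,|B_1|=P_m[1+O(\varepsilon_m)]$. Since $|\sum A_kB_k|\le1$, Eq.~\eqref{eq:wr} yields
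\begin{equation}
|a_m-b_m|\ge2|q|P_m^2\,[1+O(\varepsilon_m)].
\label{eq:gap}
\end{equation}
This agrees with the sharp asymptotics of Avron and Simon~\cite{Avron}, who interpreted the gap as tunnelling in momentum space.

\subsection{Overlaps}

Let $\varphi$ be either Mathieu function, with eigenvalue $a$, and expand $p=\varphi\psi_0=\sum_kp_ke^{ikx}$. Then $|p_k|\le1$ and
\begin{equation}
w_{jn}=\Lambda_j\omega_{jn}|p_1|^2 .
\end{equation}
Put $W=4q\cos2x-a-a_0$. The equations for $\varphi$ and $\psi_0$ give
\begin{align*}
(p''-Wp)'&=Wp'+(a-a_0)(\varphi'\psi_0-\varphi\psi_0'),\\
(\varphi'\psi_0-\varphi\psi_0')'&=-(a-a_0)p .
\end{align*}
Hence $(p''-Wp)''-(Wp')'+(a-a_0)^2p=0$. In Fourier space this reads
\begin{align}
&d_kp_k+4qk\big[(k-1)p_{k-2}+(k+1)p_{k+2}\big]=0,\label{eq:prod}\\
&d_k=(a-k^2)^2-2a_0(a+k^2)+a_0^2 .\nonumber
\end{align}
If $p_1=0$, Eq.~\eqref{eq:prod} forces $p_k=0$ for all $k>0$. Since $p$ is real, this would give $p\equiv0$. So no weight vanishes.

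Because $a_0<0$, we have $d_k\ge(a-k^2)^2$ for $a>0$. For $k\le m-2$, Eq.~\eqref{eq:prod} is thus a recursion of the above form, with $\sigma_k=(k-1)/(k+1)$ and
\begin{equation*}
|t_k|\le\tau_k:=\frac{4|q|k(k+1)}{(a-k^2)^2}\le\frac{8|q|}{(m-k)^2}.
\end{equation*}
In particular $\sum|t_k|=O(|q|)$ uniformly in $m$. Choose an even $J\ge2$ with $8|q|/J^2\le1/2$ and apply Eq.~\eqref{eq:rec} with $\ell=m-J$. The omitted factors $\tau_{m-2},\dots,\tau_{m-J+2}$ are fixed in number and have positive limits as $m\to\infty$. Equation~\eqref{eq:P} therefore gives $|p_1|\le C(q)P_m$. With Eq.~\eqref{eq:gap},
\begin{equation}
\sup_m\frac{|p_1|^2}{|a_m-b_m|}<\infty .
\label{eq:ratio}
\end{equation}
This bounds the term $n'=n$ in Eq.~\eqref{eq:uniform}. For $n'\ne n$ the denominators have a positive lower bound, since they never vanish and tend to infinity with $\max(n,n')$. The sum rule~\eqref{eq:sum} bounds those terms, which proves Eq.~\eqref{eq:uniform}.

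For $q\to0^+$ we may take $J=2$, and $|p_m|^2=1/2+O(q)$ uniformly in $m$. The ratio in Eq.~\eqref{eq:ratio} is then at most $[1+O(q)]/(4q)$, with equality at $m=1$, where $a_1-b_1\simeq2q>0$. The terms $n'\ne n$ contribute $O(\Lambda_1)$. Since $\Lambda_2<\Lambda_1$, we obtain $\Delta_*=\Lambda_1[1+O(q)]/(8q)$, which is Eq.~\eqref{eq:shallow}.

\end{document}
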